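\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Asymptotics of the tour found by $k$-opt in the mean-field travelling salesman problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Give the edges of the complete graph on $n$ vertices independent uniform weights. The shortest tour then has bounded length. The standard local search heuristic, $k$-opt, improves a tour by exchanging at most $k$ edges at a time. Engels and Manthey proved that its expected approximation ratio for $k=2$ is $O(\sqrt n\log^{3/2}n)$, but the true order has remained unknown. We determine it for every fixed $k$, when each step is a uniformly chosen improving sequential exchange. From a random tour, the algorithm makes $\Theta(n\log n)$ steps and stops at length $\Theta(n^{1/k})$. From the nearest neighbour tour it stops at length $(1+o(1))\frac1k\log n$, and from the greedy tour at length $(1+o(1))\frac1{2k}\log n$.
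\end{abstract}

\section{Introduction}

\subsection{The mean-field travelling salesman problem}

Let the edges $e$ of the complete graph $K_n$ carry independent weights $x_e$, uniform on $[0,1]$, and write $x(F)=\sum_{e\in F}x_e$. A \emph{tour} is the edge set $\sigma$ of a Hamilton cycle, and its \emph{length} is $x(\sigma)$. Physicists call this the mean-field or random link model. In experimental work it is a standard benchmark, known as a random distance matrix.

W\"astlund~\cite{Was} proved that the optimal length converges in probability to $2.0415\ldots$, the value predicted by Krauth and M\'ezard~\cite{KM}. Up to this constant, the length of a tour is therefore its approximation ratio.

There are two classical ways to build a short tour. The \emph{nearest neighbour tour} starts at a fixed vertex, always takes the lightest edge to an unvisited vertex, and finally returns to the start. The \emph{greedy tour} starts from $n$ one-vertex paths, repeatedly adds the lightest edge joining ends of two different paths, and closes the last path. Their lengths are asymptotic to $\log n$ and $\frac12\log n$, respectively. In practice, such a tour is then improved by local search.

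\subsection{Local search}

Fix $k\ge2$. An \emph{exchange} is a pair $M=(R,A)$ of disjoint edge sets, with $2\le|R|=|A|\le k$, whose union can be traversed as a closed trail alternating between $R$ and $A$. It is \emph{available} at a tour $\sigma$ if $R\subset\sigma$, $A\cap\sigma=\emptyset$, and $(\sigma\setminus R)\cup A$ is a tour. Its \emph{gain} is $x(R)-x(A)$, and it is \emph{improving} if the gain is positive. These are the sequential exchanges of Lin and Kernighan~\cite{LK}. For $k=2$ and $k=3$ they comprise all ways of changing at most $k$ edges, and give the neighbourhoods of Croes~\cite{Cro} and Lin~\cite{Lin}.

In this paper, \emph{$k$-opt} is the algorithm that performs a uniformly chosen available improving exchange until there is none. Equivalently, it proposes exchanges at random and accepts those that shorten the tour.

For uniform random points in a square, every 2-optimal tour is within a constant factor of the optimum with high probability; see Chandra, Karloff and Tovey~\cite{CKT}, and Englert, R\"oglin and V\"ocking~\cite{ERV1} for extensions. Independent weights behave differently. In the experiments of Johnson and McGeoch~\cite{JM} on random distance matrices, the relative errors of 2-opt and 3-opt keep growing with $n$, even from the greedy tour.

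The rigorous results on performance in this model are upper bounds. Engels and Manthey~\cite{EM} bounded the expected approximation ratio of 2-opt by $O(\sqrt n\log^{3/2}n)$. Englert, R\"oglin and V\"ocking~\cite{ERV2} bounded its expected number of steps by $n^{3+o(1)}$. In related work, Manthey and van Rhijn~\cite{MR} bounded the number of 2-optimal tours, and Lancia and Vidoni~\cite{LV} studied the cost of finding the best exchange at a random tour.

To our knowledge, it was not known whether the ratio achieved by the algorithm tends to infinity, for any $k$ and any of the usual starting tours. An argument that applies to all local optima cannot show this, since the optimal tour is one of them. One has to follow the algorithm to its end, although each step makes the tour depend further on the weights.

\subsection{The output of $k$-opt}

Let $L_\infty$ be the length of the final tour and $N$ the number of steps. Throughout, $k$ is fixed and $n\to\infty$. We write ``w.h.p.'' for ``with probability tending to one'', and $O_P$ for a bound in probability.

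\begin{thm}\label{thm:random}
There are constants $0<c<C$, depending only on $k$, with the following property. If the initial tour is independent of the weights, then w.h.p.
\[
cn^{1/k}\le L_\infty\le Cn^{1/k}
\qquad\text{and}\qquad
cn\log n\le N\le Cn\log n.
\]
\end{thm}

\begin{thm}\label{thm:greedy}
Start from the nearest neighbour tour and put $\gamma=1$, or from the greedy tour and put $\gamma=\frac12$. Then
\[
L_\infty=\frac{\gamma}{k}\log n+O_P(\log\log n),
\]
and w.h.p.\ $N\le n^{1-1/k}(\log n)^{O(1)}$.
\end{thm}

Thus the exponent in the bound of Engels and Manthey is attained by the algorithm. Moreover, $k$-opt divides the length of either classical tour by $k$, to first order. For no fixed $k$ does it reach a bounded ratio from any of these three starts.

Both theorems are governed by the weight
\[
w=n^{-1+1/k},\qquad\text{for which}\qquad n^{k-1}w^k=1.
\]
A tour edge lies in about $n^{k-1}$ exchanges, and $k$ new edges have total weight below $x$ with probability of order $x^k$. So edges much heavier than $w$ can be removed, and the search stalls at $w$. From a random start, a positive fraction of the final edges have weight of order $w$. The two classical tours spread their length evenly over the logarithmic scales between $1/n$ and $1$, and only the scales below $w$ survive.

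We prove this by revealing a weight only when its edge enters the tour. Given the past, the hidden weights have an explicit increasing density, and a correlation inequality shows that most exchanges occur at nearly their unconditioned rates. We then use drift estimates up to a stopping time, as in the differential equation method~\cite{Wor,DN}. As in Basdevant and Goldschmidt~\cite{BG}, the period between the main time scale and absorption is controlled separately, by means of a decreasing functional. The main work is to show that no vertex ever acquires more than polylogarithmically many revealed edges, which keeps the conditioning weak until the end.

\section{The descent in continuous time}

Let each available improving exchange occur at rate $1$. Write $\sigma_t$ for the tour at time $t$, and $L_t=x(\sigma_t)$. The jump chain of this process is $k$-opt. Put
\[
\eta=n^{-1/(4k)},\qquad \lambda=\log^2n,\qquad D=\log^4n.
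\]

Call the initial tour \emph{admissible} if there is a $\sigma$-field $\F_0$ that determines $\sigma_0$, its weights, a vertex set $X$, and numbers $b_a\in[0,1)$ for $a\notin\sigma_0$, such that:
\begin{itemize}
\item given $\F_0$, the weights $x_a$, $a\notin\sigma_0$, are independent and uniform on $[b_a,1]$;
\item w.h.p.\ $|X|\le\lambda\eta^2n$, and $b_a\le\eta^2w$ unless both ends of $a$ lie in $X$.
\end{itemize}
A tour independent of the weights is admissible, with $X=\emptyset$ and $b_a=0$.

If the tour edges have comparable weights, the drift of $L$ should be of order $-n^k(L/n)^{k+1}$, which suggests $L_t\asymp(n/t)^{1/k}$. By time $1$, an exchange that stays available has had a constant chance of being tried, so the supply of improvements begins to run out. The first two propositions make this precise.

\begin{prop}\label{prop:upper}
For an admissible initial tour, w.h.p.
\[
L_t\le C\Bigl(\frac{n}{t\wedge1}\Bigr)^{1/k}\quad\text{for all }t>0,
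\qquad\text{and}\qquad N\le Cn\log n.
\]
\end{prop}

\begin{prop}\label{prop:lower}
For an initial tour independent of the weights, w.h.p.
\[
L_t\ge c\Bigl(\frac{n}{t\wedge1}\Bigr)^{1/k}\quad\text{for all }t\ge n^{1-k},
\qquad\text{and}\qquad N\ge cn\log n.
\]
\end{prop}

For short initial tours we use a truncated length. Given $p\in[0,1)$ and $z>0$, let
\[
\phi_{p,z}(x)=\min\{x,\,z^{1-p}x^p\},\qquad
\Gamma_p(z)=\sum_{e\in\sigma_0}\phi_{p,z}(x_e).
\]

\begin{prop}\label{prop:short}
There are constants $p\in(0,1)$ and $B$ such that, if the initial tour is admissible and w.h.p.\ $L_0\le\lambda$, then w.h.p.
\[
\Gamma_0\bigl(w/\log^Bn\bigr)-1\le L_\infty\le\Gamma_p(Dw)+1
\qquad\text{and}\qquad N\le w^{-1}\log^Bn.
\]
\end{prop}

\begin{prop}\label{prop:starts}
The nearest neighbour and greedy tours are admissible. For fixed $p\in[0,1)$ and any deterministic sequence $z\in[1/n,1]$, they satisfy
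\[
\Gamma_p(z)=\gamma\log(nz)+O_P(\log\log n).
\]
\end{prop}

Propositions~\ref{prop:upper} and~\ref{prop:lower} give Theorem~\ref{thm:random}. Since $L_0=\Gamma_0(1)$ and $nw=n^{1/k}$, Propositions~\ref{prop:short} and~\ref{prop:starts} give Theorem~\ref{thm:greedy}.

\section{Proofs}

We fix an admissible initial tour. The positive constants $c,C$ may change from line to line. So may $\Lambda$, which denotes a deterministic quantity bounded by a fixed power of $\log n$.

Let $H_t=\bigcup_{u\le t}\sigma_u$ be the graph of \emph{seen} edges. Let $\F_t$ be generated by $\F_0$, the path up to time $t$, and the weights of the seen edges. Write $\ell_e(t)$ for the time that $e$ has spent in the tour, and $\tau_M(t)$ for the time during which $M$ has been available. Put $y_e=(x_e/w)^k$, and define
\[
T=\inf\bigl\{t: H_t\text{ has a degree above }D,\text{ or }(\ell_e(t)\wedge1)y_e\ge D^2\text{ for some }e\bigr\}.
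\]
Set $T=0$ if the bounds on $X$ and $b_a$ fail. \emph{All counts and estimates below refer to the process stopped at $T$.} In particular, all degrees are at most $D+2$. Lemma~\ref{lem:T} will show that w.h.p.\ $T=\infty$.

For $M=(R,A)$, put $s_M=x(R)$, and call the heaviest edge $f$ of $R$ its \emph{leader}. Since $\tau_M\le\ell_f$ and $s_M\le kx_f$, the definition of $T$ gives
\begin{equation}\label{eq:age}
(\tau_M\wedge1)\,s_M^j\le\Lambda w^j\min\{1,x_f/w\},\qquad 1\le j\le k.
\end{equation}

A \emph{move} is an occurrence of an exchange. An exchange available at $\sigma_{t-}$, or the corresponding move at time $t$, is \emph{innovative} if it adds an unseen edge. It is \emph{generic} if
\begin{itemize}
\item[(G1)] $R$ consists of $k$ edges at pairwise distance more than $4k$ in $H_{t-}$;
\item[(G2)] at most one edge of $R$ meets $X$;
\item[(G3)] $s_M\ge\eta w$.
\end{itemize}
A generic exchange forms a cycle of length $2k$. All its added edges $a$ are unseen and satisfy $b_a\le\eta^2w\le\eta s_M$. An innovative move that is not generic is an \emph{accident}.

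A cycle of length at most $2k$ in $H_t$ is \emph{stray} if it is not the cycle of a generic move. A tour edge is \emph{fresh} if it belonged to $\sigma_0$ or was added by a generic move, and has stayed in the tour ever since. Other tour edges are \emph{stale}. A fresh edge is \emph{spoiled} if a non-generic move removes it. Finally, an accident at time $t$ is \emph{near} $v$ if it has a vertex within distance $2k$ of $v$ in $H_{t-}$.

Our first lemma is deterministic.

\begin{lemma}\label{lem:comb}
\begin{itemize}
\item[(a)] Let $(R,A)$ be generic at time $t$. A closed trail of length at most $4k$ in $H_{t-}\cup A$ that uses an edge of $A$ uses all of them. If its length is at most $2k$, its edge set is $R\cup A$.
\item[(b)] Every stray cycle is completed by an accident. Every vertex of a non-generic move lies on a stray cycle.
\item[(c)] If an edge at $v$ is spoiled, then an accident near $v$ occurs after the edge enters the tour and no later than its removal. The number of edges spoiled at $v$ is thus at most twice the number of accidents near $v$.
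\item[(d)] The number of generic moves that remove a stale edge at $v$ is at most the number of edges spoiled at $v$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By (G1), each piece of the trail between successive edges of $A$ starts and ends on the same edge of $R$. So the edges of $A$ that are used form a closed trail in the $k$-cycle obtained from $R\cup A$ by contracting $R$. Hence all of them are used. The edges of $A$ are vertex-disjoint, so each of the $k$ pieces has length at least one. If the total length is at most $2k$, each piece is an edge of $R$.

(b) The first assertion follows from (a), because $\sigma_0$ has no short cycle. The reverse of a move is never improving, and generic cycles have length exactly $2k$. Consequently a non-generic move either repeats the exchange of an earlier generic move, or its edges form a union of stray cycles.

Suppose that $v$ lies on no stray cycle, and consider the first non-generic move through $v$. It must be a repetition, so it removes an edge at $v$ that has been removed before. That edge was restored by an earlier move through $v$. This move added a seen edge and so was not generic, a contradiction.

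(c) A fresh edge has never been removed, so the move that spoils it is not a repetition. The edge therefore lies on a stray cycle. This cycle was completed by an accident during the stated period. Following it from $v$ to the first edge that was then unseen shows that the accident is near $v$.

(d) The number of stale edges at $v$ starts at zero. It rises by one for each edge spoiled at $v$, falls by one at each move counted in (d), and otherwise does not change.
\end{proof}

We will repeatedly use the following count. Let $G$ be a graph with degrees at most $D+3$, and take $i\ge1$ vertices at pairwise distance more than $2k$ in $G$. Consider exchanges that pass through these vertices, with $j\ge1$ of their added edges marked and all other edges in $G$. Their number is at most
\begin{equation}\label{eq:count}
\Lambda n^{j-i}.
\end{equation}
Indeed, the unmarked edges form $j$ walks in $G$, each containing at most one of the given vertices. There are $\Lambda$ choices for a walk through a given vertex, and $\Lambda n$ for any other.

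Next we compute the rates of moves in the filtration $(\F_t)$; see~\cite{Bre} for intensities of marked point processes. We use Harris's inequality~\cite{Har}: under a product measure, a bounded increasing function and a bounded decreasing function have nonpositive covariance. It enters much as in the proof of Janson's inequality by Boppana and Spencer~\cite{BS}.

\begin{lemma}\label{lem:rates}
Let $M=(R,A)$ be available at time $t\le T$.
\begin{itemize}
\item[(a)] If $M$ has $j\ge1$ unseen edges, its intensity is at most $2e^{-\tau_M}s_M^j$.
\item[(b)] If $M$ is generic, its intensity with added weights in $du$ is $(1+o(1))e^{-\tau_M}\,du$ on the set
\[
\Bigl\{u\in\prod_{a\in A}[b_a,1]:\ \sum_a u_a<s_M\Bigr\},
\]
and zero elsewhere. The error term is uniform in $t$, $M$, $u$ and the past.
\end{itemize}
\end{lemma}

\begin{proof}
Given all the weights, the likelihood of a path up to time $t$ is the indicator that its moves are improving, multiplied by $e^{-\Psi}$, where
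\[
\Psi=\sum_{M'}\tau_{M'}(t)\,\one\{M'\text{ is improving}\}.
\]
The first factor involves only seen weights. By Bayes' formula, the conditional law of the unseen weights has density proportional to $e^{-\Psi}$ with respect to their product law given $\F_0$. The intensity of $M$ is the conditional probability that it is improving.

If $\tau_{M'}>0$, then all removed edges of $M'$ are seen. So each term of $\Psi$ is decreasing in the unseen weights. By Harris's inequality, $j$ given unseen weights are all below $s$ with probability at most $s^j$, and this remains true if any terms are dropped from $\Psi$.

(a) Let $q\le s_M^j$ be the probability that $M$ is improving when its own term is dropped. The intensity is
\[
\frac{e^{-\tau_M}q}{1-(1-e^{-\tau_M})q},
\]
and the denominator is $1-o(1)$ by \eqref{eq:age}.

(b) Write $\Psi=\tau_M\one\{M\text{ is improving}\}+\Psi_1+\Psi_0$, where $\Psi_1$ collects the other exchanges that use an edge of $A$. Let $g(u)$ be the mean of $e^{-\Psi_1}$ when the weights on $A$ are fixed at $u$ and the remaining unseen weights have their product law tilted by $e^{-\Psi_0}$. Then
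\[
0\le1-g(u)\le\sum_{M'}(\tau_{M'}\wedge1)\,s_{M'}^{j(M')},
\]
where the sum is over the terms of $\Psi_1$, and $j(M')$ counts the unseen edges of $M'$ outside $A$. Clearly $j(M')\le k-1$. Also $j(M')\ge1$, since otherwise Lemma~\ref{lem:comb}(a) would give $M'=M$. Each $M'$ passes through a vertex of $M$. By \eqref{eq:age}, and by \eqref{eq:count} for the graph $H_{t-}\cup A$,
\[
1-g(u)\le\Lambda\sum_{j=1}^{k-1}n^{j-1}w^j\le\Lambda n^{-1/k}.
\]
The conditional density of the weights on $A$ is proportional to $g(u)\exp(-\tau_M\one\{\sum u_a<s_M\})$ on $\prod[b_a,1]$. The integral of this function is $1-o(1)$, again by \eqref{eq:age}.
\end{proof}

We record two consequences. First, let $s=s_M$ and $\Delta=\{u\in[0,1]^k:\sum u_a<s\}$. The volume of $\Delta$ is of order $s^k$, and the part where some coordinate is at most $z$ has volume at most $kzs^{k-1}$. So the added weights of a generic move have density at most $1+o(1)$ with respect to the uniform law on $\Delta$. Since $\theta\Delta\subset\Delta$ for $0\le\theta\le1$, that law satisfies $\PP(\sum u_a\le\theta s)\ge\theta^k$. It is also symmetric. Hence, conditionally on the past and on the exchange performed, a generic move satisfies
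\begin{equation}\label{eq:jump}
\PP(\text{gain}\ge s/2)\ge c,\qquad
\PP\Bigl(\min_{a\in A}x_a\le z\Bigr)\le\frac{Cz}{s},\qquad
\E x_a\le\frac{(1+o(1))s}{k+1}.
\end{equation}

Secondly, any $k$ tour edges satisfying (G1) form the removed set of an available exchange. To construct it, delete the first edge and fix one end of the resulting path. For each further edge, join the free end of the path to the endpoint of that edge nearer to the fixed end, and delete the edge. Finally close the path. It follows that a tour edge $e$ with $x_e\ge w$ is removed by at least $cn^{k-1}$ generic exchanges. By Lemma~\ref{lem:rates}(b),
\begin{equation}\label{eq:removal}
\text{if $x_e\ge w$ and $\ell_e\le2$, generic moves remove $e$ with intensity at least $cy_e$.}
\end{equation}

Consider a family of possible moves, specified by time, exchange and added weights. Its \emph{mass} is the integral of the intensity over the family. If the family is predictable, let $J_t$ count its moves up to time $t$, and let $\nu_t$ be its mass up to time $t$. Then $\exp(\theta J_t-(e^\theta-1)\nu_t)$ is a nonnegative local martingale. Taking $\theta=\pm1$ shows that, with probability at least $1-2e^{-\lambda}$,
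\begin{equation}\label{eq:mart}
J_t\le2\nu_t+\lambda\quad\text{and}\quad\nu_t\le2J_t+2\lambda\qquad\text{for all }t.
\end{equation}
We use \eqref{eq:mart} for only polynomially many families, so w.h.p.\ it holds for all of them, and we pass between counts and masses freely. For small masses we use instead
\begin{equation}\label{eq:markov}
\PP(J_\infty\ge a,\ \nu_\infty\le b)\le b/a,
\end{equation}
which follows by stopping when $\nu$ exceeds $b$.

\begin{lemma}\label{lem:mass}
The following bounds hold on every path.
\begin{itemize}
\item[(a)] The innovative moves with leader $f$ have mass at most $\Lambda x_f/w$.
\item[(b)] The accidents through a given vertex have mass at most $\Lambda\eta$. For fixed $\rho$, so do the innovative moves through that vertex that have two removed edges within distance $\rho$.
\item[(c)] If $i$ vertices are at pairwise distance more than $2k$ in $H_{t-}$, the innovative moves through all of them have mass at most $\Lambda n^{1-i}$ up to time $t$.
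\end{itemize}
\end{lemma}

\begin{proof}
Consider the period during which the unseen edges of $M$ form a given set of size $j$. By Lemma~\ref{lem:rates}(a), $M$ contributes mass at most $2(\tau_M\wedge1)s_M^j$ in this period. Since $n^jw^j=n^{j/k}$, parts (a) and (c) follow from \eqref{eq:age} and \eqref{eq:count}.

In (b), the terms with $j<k$ contribute at most $\Lambda n^{-1/k}$. Let $j=k$. At most $\Lambda n^{k-2}$ exchanges through the vertex have two removed edges within a fixed distance, and they contribute $\Lambda/n$. At most $\Lambda|X|n^{k-2}$ violate (G2), and they contribute $\Lambda\eta^2$. Those that violate (G3) contribute at most $\Lambda n^{k-1}(\eta w)^k=\Lambda\eta^k$.
\end{proof}

A ball of bounded radius in $H_T$ has at most $\Lambda$ vertices. So Lemmas~\ref{lem:comb} and~\ref{lem:mass} imply that w.h.p.:
\begin{itemize}
\item[(E1)] For each $v$ there are $O(\lambda)$ accidents near $v$, $O(\lambda)$ edges spoiled at $v$, and $O(\lambda)$ generic moves that remove a stale edge at $v$.
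\item[(E2)] There are at most $\Lambda\eta n$ accidents. Non-generic moves add at most $\Lambda\eta n=o(n)$ distinct edges.
\end{itemize}

We can now follow the descent. For $i\ge1$, let $\mu_i$ be the mass of the generic moves with $2^{i-1}w<s_M\le2^iw$, and let $\mu_0$ be the mass of those with $s_M\le w$. Let $H'_t$ be the set of edges that belong to the tour at some time in $[1,t]$, and put $H'=H'_T$. Let $\ell'_e$ be the time that $e$ spends in the tour during $[1,T]$.

\begin{lemma}\label{lem:scales}
W.h.p.\ $L_t\le C(n/t)^{1/k}$ for all $0<t\le1\wedge T$, and
\[
\max_{i\ge0}\mu_i\le Cn,\qquad |H'|\le Cn,\qquad \sum_e(\ell'_e\wedge1)y_e\le Cn.
\]
In particular, the generic moves have total mass $O(n\log n)$.
\end{lemma}

\begin{proof}
Let $z=2^iw$ with $i\ge0$, and consider the times $t\le1\wedge T$ at which $2nz\le L_{t-}<4nz$. The tour edges of weight at least $z$ then have total weight at least $nz$, so their values $y_e$ sum to at least $n2^{ik}$. By \eqref{eq:jump} and \eqref{eq:removal}, moves with gain at least $z/2$ have intensity at least $cn2^{ik}$. At most $4n+1$ such moves can occur in this range of lengths. Hence the time spent in the range is at most $C2^{-ik}$. Summing over the higher ranges and using the monotonicity of $L$ proves the first assertion.

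Similarly, at most $2L_u/z$ moves after time $u$ have gain at least $z/2$. So \eqref{eq:jump} gives
\begin{equation}\label{eq:budget}
\text{the generic moves after time $u$ with $s_M>z$ have mass at most $C(L_u/z+\lambda)$.}
\end{equation}
For $i\ge1$, the contribution to $\mu_i$ before time $2^{-ik}$ is at most $Cn^k(2^iw)^k2^{-ik}=Cn$. By \eqref{eq:budget} and the first assertion, the later contribution is also at most $Cn$. The contribution to $\mu_0$ before time $1$ is at most $Cn^kw^k=Cn$.

It remains to treat the period after time $1$, so suppose that $T\ge1$. Put $h_t=|H'_t|/n$ and fix $\epsilon\in(0,1)$. By \eqref{eq:budget}, the generic moves after time $1$ with $s_M>\epsilon w$ have mass at most $Cn/\epsilon$. At most $C|H'_t|^k$ different exchanges are available during $[1,t]$. Because of the factor $e^{-\tau_M}$, each contributes generic mass at most $2s_M^k$, however long it is available. So the generic moves in $(1,t]$ with $s_M\le\epsilon w$ have mass at most $Cn(\epsilon h_t)^k$. Together with (E2), this gives
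\[
h_t\le2+\frac{C_1}{\epsilon}+C_1(\epsilon h_t)^k,\qquad 1\le t\le T,
\]
with $C_1\ge1$ independent of $\epsilon$. Choose $\epsilon$ so that $2+C_1(3C_1)^k<C_1/\epsilon$. Then $h_t$ cannot lie in $[2C_1/\epsilon,3C_1/\epsilon]$. It starts at $1$ and has jumps of at most $k/n$, so it stays below $2C_1/\epsilon$.

Thus $|H'|\le Cn$, and the generic moves after time $1$ have total mass at most $Cn$. This completes the bound on $\mu_0$. In the last sum of the lemma, edges with $x_e<w$ contribute at most $|H'|$. For any other edge, \eqref{eq:removal} applies during its first unit of time in the tour after time $1$. These edges therefore contribute at most a constant times the generic mass after time $1$.
\end{proof}

\begin{lemma}\label{lem:T}
W.h.p.\ $T=\infty$.
\end{lemma}

\begin{proof}
Each generic removal of an edge $e$ increases the degrees of its endpoints, so there are at most $D+2$ of them. By \eqref{eq:removal} and \eqref{eq:mart}, $(\ell_e\wedge1)y_e=O(D)$ for every $e$. It therefore suffices to show that w.h.p.\ all degrees in $H_T$ are $O(\log^3n)$.

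We work on the event that (E1) and Lemma~\ref{lem:scales} hold and that all weights exceed $n^{-3}$. Fix a vertex $v$. Each further event below fails with probability $O(e^{-\lambda})$, which permits a union bound over $v$.

Accidents add $O(\lambda)$ edges at $v$. A generic move through $v$ removes one edge at $v$ and adds one. Call it \emph{internal} if the removed edge at $v$ is its leader, and \emph{external} otherwise. The external moves have intensity at most
\begin{equation}\label{eq:ext}
Cn^{k-2}\sum_{f\in\sigma_{t-}}x_f^k=\frac Cn\sum_{f\in\sigma_{t-}}y_f.
\end{equation}
Before time $1$, \eqref{eq:removal} bounds the last sum by $n$ plus a constant times the total generic intensity. So the external mass before time $1$ is $O(\log n)$. By \eqref{eq:ext} and Lemma~\ref{lem:scales}, the external mass in any unit interval after time $1$ is at most $C$. We must show that only $O(\lambda)$ such intervals matter.

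\smallskip
\emph{Step 1: few light edges are added at $v$ after time $1$.}
Call $e$ \emph{light} if $x_e\le w$. Separate the exchanges that remove a light edge $e$ according to whether $e$ is their leader. This shows that the generic moves removing $e$ after time $1$ have mass at most
\begin{equation}\label{eq:light}
C|H'|^{k-1}w^k+C|H'|^{k-2}\sum_f(\ell'_f\wedge1)x_f^k\le C_2
\end{equation}
for a constant $C_2$.

Let $e_1,\ldots,e_G$ be the light edges added at $v$ by generic moves after time $1$. Let $a_i(t)$ be the mass up to time $t$ of the generic moves that remove $e_i$ while it is fresh; this is zero before $e_i$ appears. Put
\[
Z_i(t)=1-\exp\bigl(a_i(t)-C_2-1\bigr)
\]
until such a move occurs, at which time $Z_i$ jumps to $1$. Stop $Z_i$ when it reaches $0$ or $1$. Its continuous decrease $(1-Z_i)\,da_i$ compensates its jump, so it is a martingale with initial value $q=1-e^{-C_2-1}$. No two of these martingales jump together. Hence $\prod_i(Z_i/q)$ is a nonnegative martingale starting at $1$, and with probability at least $1-e^{-\lambda}$ it stays below $e^\lambda$.

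By \eqref{eq:light}, $Z_i\ge1-e^{-1}$ for all $i$. Moreover, $Z_i(T)=1$ unless $e_i$ is spoiled or is still in the tour, and this excludes only $O(\lambda)$ indices. So $q^{-G}e^{-O(\lambda)}\le e^\lambda$, and $G=O(\lambda)$.

\smallskip
\emph{Step 2: there are $O(\lambda)$ external moves.}
Call a time in $(1,T]$ \emph{active} if some tour edge $e$ at $v$ has $x_e>w$ and $\ell_e\le1$. At an active time, Lemma~\ref{lem:rates}(b) shows that generic moves add a light edge at $v$ with intensity at least $cn^{k-1}w^k=c$. By Step~1, the active times have Lebesgue measure $O(\lambda)$.

Suppose that a generic move passes through $v$ at a time $t>1$, with $t+1\le T$. Follow the edge that it adds at $v$, and the successive replacements of that edge. Then at least one of the following holds:
\begin{itemize}
\item a generic move adds a light edge at $v$ during $[t,t+1]$;
\item an edge at $v$ is spoiled during $[t,t+1]$;
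\item every time in $(t,t+1]$ is active.
\end{itemize}
Consequently, any set of generic moves through $v$ after time $1$ whose times are more than one unit apart has size $O(\lambda)$.

Let $I$ be the predictable set of times $u$ such that a generic move passed through $v$ during $[u-1,u)\cap(1,\infty)$. We have shown that $I$ is covered by $O(\lambda)$ unit intervals. So the external moves in $I$ have mass $O(\lambda)$, and there are $O(\lambda)$ of them. The external moves after time $1$ that fall outside $I$ are more than one unit apart, so they too number $O(\lambda)$. The same bound holds before time $1$.

\smallskip
\emph{Step 3: there are $O(\lambda\log n)$ internal moves.}
For the $j$th internal move, let $r_j$ be the weight added at $v$ divided by the weight of the leader. Since $s_M$ is at most $k$ times the latter, \eqref{eq:jump} bounds the conditional mean of $r_j$ by a constant $\theta<1$. Thus $\prod_j(r_j/\theta)$ is a supermartingale. If $J$ is the number of internal moves, then with probability at least $1-e^{-\lambda}$,
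\[
r_1\cdots r_J\le e^\lambda\theta^J.
\]
Arrange the internal moves in maximal chains, in which each move removes the still fresh edge added at $v$ by its predecessor. A chain begins by removing an initial edge, a fresh edge added by an external move, or a stale edge. By Step~2 and (E1), there are $O(\lambda)$ chains. Along each chain the product of the $r_j$ telescopes, and is at least $n^{-3}$. Hence $n^{-O(\lambda)}\le e^\lambda\theta^J$, and $J=O(\lambda\log n)$.
\end{proof}

The preceding lemmas suffice for all the statements about length. To count steps, we must also control non-generic moves, which may be repeated. We first show that accidents do not cluster. A set of accidents is \emph{$\rho$-linked} in $H_t$ if they have all occurred by time $t$, and the set is connected under the relation of having vertices within distance $\rho$ in $H_t$.

\begin{lemma}\label{lem:linked}
There is a constant $K$ such that w.h.p.\ no set of $K$ accidents is $4k$-linked in $H_T$.
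\end{lemma}

\begin{proof}
Put $j_1=1$ and $j_{m+1}=kj_m+1$. We prove by induction on $m$ that, for all fixed $\rho\ge k$ and $j\ge j_m$, w.h.p.\ at most $\Lambda n\eta^m$ sets of size $j$ are $\rho$-linked. Taking $m=8k$ then proves the lemma.

Different accidents reveal different edges, so at most $\Lambda$ accidents meet any ball of bounded radius. The case $m=1$ now follows from (E2).

Let $j\ge j_{m+1}$, and suppose that a set $S$ of size $j$ becomes $\rho$-linked at time $t$, through the innovative move $M$. Split $S\setminus\{M\}$ into its $4\rho$-linked components $S_1,\ldots,S_i$ in $H_{t-}$. Each is within distance $\rho$ of $M$ in $H_{t-}$. Otherwise it would gain no link at time $t$, and $S$ would either remain unlinked or have been linked already.

Suppose first that $i\ge2$. Then $M$ passes through a vertex of the $\rho$-neighbourhood of each component, and these vertices are more than $2\rho$ apart. In particular $i\le k$, so some component has size at least $j_m$. For given components, apply Lemma~\ref{lem:mass}(c) up to the time at which they cease to be more than $4\rho$ apart. It bounds the mass of these moves by $\Lambda n^{1-i}$.

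Suppose next that $i=1$, so that $|S_1|\ge j_m$. If $M$ is not an accident, it creates a path of length at most $\rho$ between two members of $S=S_1$ that were further apart before. The first and last vertices of this path on $M$ lie on different removed edges, since otherwise $H_{t-}$ would contain a path that is no longer. Both these edges are within distance $\rho$ of $S_1$, and hence within a bounded distance of each other. Whether or not $M$ is an accident, Lemma~\ref{lem:mass}(b) bounds the mass for a given $S_1$ by $\Lambda\eta$.

Now use the induction hypothesis and the case $m=1$, with $4\rho$ in place of $\rho$. W.h.p.\ the predictable family of moves that create a $\rho$-linked set of size $j$ has mass at most
\[
\Lambda n\eta^m\Bigl(\eta+\sum_{i=2}^k(n\eta)^{i-1}n^{1-i}\Bigr)\le\Lambda n\eta^{m+1}.
\]
Each such move creates at most $\Lambda$ sets. An application of \eqref{eq:markov}, with an extra factor $\log n$, completes the induction.
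\end{proof}

\begin{lemma}\label{lem:repeat}
W.h.p.\ the number of non-generic moves, counted with repetitions, is at most $CD$ times the number of accidents.
\end{lemma}

\begin{proof}
Write $H=H_T$ and assume the conclusion of Lemma~\ref{lem:linked}. Then fewer than $K$ accidents meet any ball of radius $2k$. By Lemma~\ref{lem:comb}(c,d), each edge is removed by at most $1+2K$ generic moves.

We claim that two distinct vertices $u,v$ are joined by only boundedly many paths of length at most $2k$. First take a family of internally disjoint such paths, none of which is the edge $uv$. After shortening them, we may suppose that they have no chords other than $uv$. Suppose that one of them, $P$, is completed by a generic move $(R,A)$ strictly after another one, $P'$, is complete. Lemma~\ref{lem:comb}(a), applied to $P\cup P'$, gives $A\subset P$. So every edge of $R$ is an edge of $P$ or equals $uv$. Since $P$ does not contain the cycle $R\cup A$, we have $uv\in R$.

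Apart from the paths completed first, each path of the family is thus completed by one of at most $K$ accidents or $1+2K$ generic moves. At most $k$ are completed at any one time, so the family has bounded size. Now take a maximal internally disjoint family. Every other short $u$--$v$ path of length at least two passes through one of its boundedly many internal vertices, and splits there into two shorter paths. The claim follows by induction on the length.

Let $U$ be the set of vertices on stray cycles. By the claim, each accident completes only boundedly many stray cycles. The accidents that complete the stray cycles in one component of $H[U]$ form a $4k$-linked set. So the components have bounded size, and there are no more components than accidents.

By Lemma~\ref{lem:comb}(b), each non-generic move lies inside one component. It strictly decreases the total weight of the tour edges in that component, and this total has boundedly many possible values. So only boundedly many non-generic moves can occur in a component without an intervening generic move that meets it. By the degree bound, $O(D)$ generic moves meet each component.
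\end{proof}

\subsection*{Proof of Proposition~\ref{prop:upper}}

By Lemma~\ref{lem:T}, we may suppose that $T=\infty$. The bound on $L_t$ follows from Lemma~\ref{lem:scales} and monotonicity. The same lemma shows that there are $O(n\log n)$ generic moves. By Lemma~\ref{lem:repeat} and (E2), there are $o(n)$ others. \qed

\subsection*{Proof of Proposition~\ref{prop:lower}}

Put $t_0=\infty$ and $t_i=2^{-ik}$ for $i\ge1$. Fix a small $\epsilon>0$, and let $z=2^iw\le1$ with $i\ge0$. We count the edges of $H_{t_i}$ of weight at most $\epsilon z$.

W.h.p.\ at most $2\epsilon n$ initial edges have weight at most $\epsilon$. Accidents reveal $o(n)$ edges. By \eqref{eq:jump} and Lemma~\ref{lem:scales}, the generic moves with $s_M>z$ that add an edge of weight at most $\epsilon z$ have mass at most
\[
C\epsilon\sum_{j>i}2^{i-j}\mu_j\le C\epsilon n.
\]
A generic exchange with $s_M\le z$ adds such an edge with intensity at most $C\epsilon z^ke^{-\tau_M}$. For $i\ge1$, the resulting mass up to time $t_i$ is at most $C\epsilon z^kn^kt_i=C\epsilon n$. For $i=0$, we split at time $1$ and obtain the bound
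\[
C\epsilon w^k\bigl(n^k+|H'|^k\bigr)\le C\epsilon n.
\]
The constants do not depend on $\epsilon$. So if $\epsilon$ is small enough, then w.h.p., for all these $i$,
\begin{equation}\label{eq:half}
\text{at least $n/2$ edges of $\sigma_t$ have weight above $\epsilon2^iw$ whenever $t\le t_i$.}
\end{equation}

Given $t\ge n^{1-k}=w^k$, take the largest $i$ with $t_i\ge t$. Then $2^iw\le1$ and $2^{i+1}\ge(t\wedge1)^{-1/k}$, so \eqref{eq:half} gives the lower bound on $L_t$.

If $1/\epsilon\le2^i\le1/w$, then \eqref{eq:half} and \eqref{eq:removal} show that the generic moves in $(t_{i+1},t_i]$ have mass at least $c\epsilon^kn$. There are at least $c\log n$ such values of $i$, and so \eqref{eq:mart} gives $N\ge cn\log n$. \qed

\subsection*{Proof of Proposition~\ref{prop:short}}

Condition on $\F_0$, with $L_0\le\lambda$, and let $V=x(H_T)$. A move $M$ reveals total weight less than $s_M$. The gains sum to at most $L_0$, so \eqref{eq:jump} gives
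\begin{equation}\label{eq:sums}
\E\sum_{\text{generic moves}}s_M\le CL_0.
\end{equation}
The accidents with leader $f$ have mass at most $\Lambda\eta$, and each has $s_M\le kx_f$. Hence $\E V\le CL_0+\Lambda\eta\,\E V$, and therefore $\E V\le CL_0$.

By Lemma~\ref{lem:mass}(a), the expected number of innovative moves is at most $\Lambda\E V/w\le\Lambda/w$. Markov's inequality and Lemmas~\ref{lem:T} and~\ref{lem:repeat} show that w.h.p.\ $kN\le m:=w^{-1}\log^Bn$, for a suitable constant $B$. At most $m$ initial edges are then missing from the final tour, so
\[
L_\infty\ge\sum_{e\in\sigma_0}\min\{x_e,1/m\}-1=\Gamma_0(1/m)-1.
\]

For the upper bound, choose $p\in(0,1)$ with $(k+1)^p>k$. Put $\phi=\phi_{p,Dw}$ and
\[
\Phi_t=\sum_{e\in\sigma_t\text{ fresh}}\phi(x_e)+\sum_{e\in\sigma_t\text{ stale}}x_e.
\]
Then $\Phi_0=\Gamma_p(Dw)$. If $T=\infty$, every edge of the final tour has $y_e<D^2$, and hence $x_e\le Dw$. In that case $\Phi_\infty=L_\infty$. So it suffices to show that w.h.p.\ $\Phi_T\le\Phi_0+1$.

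The function $\phi$ is increasing, concave and subadditive. It satisfies $\phi(x)\le x$, and $\phi(\theta x)\le\theta^p\phi(x)$ for $\theta\le1$. For a generic move, Jensen's inequality and \eqref{eq:jump} give
\[
\E\sum_{a\in A}\phi(x_a)\le k\,\phi\Bigl(\frac{(1+o(1))s_M}{k+1}\Bigr)\le\phi(s_M)\le\sum_{e\in R}\phi(x_e).
\]
So its increment of $\Phi$ has nonpositive conditional mean. The conditional variance is at most $k^2\phi(s_M)^2\le C(Dw)^{1-p}s_M$. By \eqref{eq:sums}, the sum of the centred increments has variance at most $C(Dw)^{1-p}\lambda=o(1)$.

A non-generic move increases $\Phi$ by at most the total weight of the edges that it spoils. By Lemmas~\ref{lem:comb}(c) and~\ref{lem:mass}(b), a fresh edge is spoiled with probability at most $\Lambda\eta$, conditionally on the past when it enters the tour. The expected weight of all spoiled edges is therefore at most $\Lambda\eta\,\E V=o(1)$. \qed

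\subsection*{Proof of Proposition~\ref{prop:starts}}

In both cases, let $\F_0$ record the chosen edges, their order and their weights. Write $\phi=\phi_{p,z}$. The closing edge contributes at most $1$ to $\Gamma_p(z)$, and we omit it. Note that $\eta^2w=1/(\eta^2n)$.

\smallskip
\emph{The nearest neighbour tour.}
Let $\xi_m$ be the weight chosen when $m$ unvisited vertices remain. These variables are independent, and $\xi_m$ is the minimum of $m$ uniform variables. Given $\F_0$, the non-tour weights are independent and uniform on $[b_a,1]$, where $b_a$ is the weight chosen on leaving the earlier endpoint of $a$. Let $X$ consist of the last $\lfloor\lambda\eta^2n\rfloor$ vertices. For $m\ge|X|$ we have $\PP(\xi_m>\eta^2w)\le e^{-\lambda/2}$, so the tour is admissible.

We have $\E\xi_m=1/(m+1)$ and $\E\xi_m^2\le2/m^2$. So $\sum_m\phi(\xi_m)$ has bounded variance. The terms with $m\le1/z$ have total mean at most $\sum_{m\le1/z}z^{1-p}m^{-p}=O(1)$. Since $0\le x-\phi(x)\le x^2/z$, the other terms have total mean
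\[
\sum_{1/z<m<n}\frac1{m+1}+O(1)=\log(nz)+O(1).
\]

\smallskip
\emph{The greedy tour.}
Consider the stage with $m\ge2$ paths, of which $u_m$ are single vertices. Let $Q_m$ be the number of eligible edges, that is, edges joining ends of different paths, and let $\xi_m$ be the weight chosen. Given the past, the eligible weights are independent and uniform on $[\xi_{m+1},1]$, where $\xi_{n+1}=0$. So the chosen edge is uniform among the eligible ones, and
\[
\hat\xi_m:=-\log(1-\xi_m)=\sum_{j=m}^n\frac{E_j}{Q_j},
\]
where the $E_j$ are independent standard exponential variables, independent of the sequence of edges. Counting pairs of paths gives $Q_j\ge\binom j2$ and $0\le4\binom j2-Q_j\le3u_j(j-1)$. With $\zeta_j=u_j/j$, it follows that
\begin{equation}\label{eq:Q}
0\le\frac1{Q_j}-\frac1{2j(j-1)}\le\frac{C\zeta_j}{j^2},
\qquad \E\hat\xi_m^2\le\frac C{m^2}.
\end{equation}

Given $\F_0$, the non-tour weights are independent and uniform on $[b_a,1]$, where $b_a$ is the weight chosen at the last stage at which $a$ was eligible. Let $X$ be the set of ends of paths at stage $m_0=\lfloor\lambda\eta^2n/2\rfloor$. By \eqref{eq:Q}, w.h.p.\ $\xi_{m_0}\le\eta^2w$. An edge with an endpoint outside $X$ is no longer eligible at that stage, so the tour is admissible.

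At stage $m$ there are $2m-u_m$ distinct ends. A given one-vertex path is therefore joined with probability at least $2/(2m-u_m)\ge(1+\zeta_m/2)/m$. This gives
\[
\E[\zeta_{m-1}\mid\zeta_m]\le\zeta_m-\frac{\zeta_m^2}{2m}.
\]
By Jensen's inequality, $1/\E\zeta_{m-1}\ge1/\E\zeta_m+1/(2m)$, and so $\E\zeta_m\le C/\log(en/m)$. Using \eqref{eq:Q} and $0\le\hat\xi_m-\xi_m\le\hat\xi_m^2$, we obtain
\[
\sum_{m=2}^n\E\Bigl|\xi_m-\frac1{2m}\Bigr|
\le C\sum_{m=2}^n\Bigl(m^{-3/2}+\frac1n+\sum_{j=m}^n\frac{\E\zeta_j}{j^2}\Bigr)
=O(\log\log n).
\]
Finally, $\phi$ is $1$-Lipschitz, and $\sum_{m=2}^n\phi(1/(2m))=\frac12\log(nz)+O(1)$. \qed

\section{Comments}

\subsection{The constants for a random start}

We have not shown that $L_\infty/n^{1/k}$ and $N/(n\log n)$ converge. For $k=2$ and $n^{-1}\ll t\ll1$, Lemma~\ref{lem:rates} suggests that the density $f$ of the tour weights approximately solves
\[
\frac1n\,\partial_tf(z)=\iint(x+y-z)^+f(x)f(y)\,dx\,dy-\frac{f(z)}2\int(z+y)^2f(y)\,dy.
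\]
Convergence to a self-similar solution of this equation should identify the constant in the number of steps. The constant in the final length depends also on times of order one, when many of the available exchanges have already been tried.

\subsection{Other rules}

Our proofs use the uniform choice among improving exchanges. Practical implementations often take the best exchange, or scan sorted lists of neighbours. Under such rules, raising an unseen weight still leaves the run unchanged, so the monotonicity behind Lemma~\ref{lem:rates} remains. The added weights, however, are no longer nearly uniform on a simplex. It would be interesting to know for which of these rules the two theorems hold. The same question arises for non-sequential exchanges when $k\ge4$.

\begin{thebibliography}{99}

\bibitem{BG} A.-L. Basdevant and C. Goldschmidt. Asymptotics of the allele frequency spectrum associated with the Bolthausen--Sznitman coalescent. \emph{Electron. J. Probab.} 13 (2008), 486--512.

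\bibitem{BS} R. Boppana and J. Spencer. A useful elementary correlation inequality. \emph{J. Combin. Theory Ser. A} 50 (1989), 305--307.

\bibitem{Bre} P. Br\'emaud. \emph{Point Processes and Queues: Martingale Dynamics}. Springer, 1981.

\bibitem{CKT} B. Chandra, H. Karloff and C. Tovey. New results on the old $k$-opt algorithm for the traveling salesman problem. \emph{SIAM J. Comput.} 28 (1999), 1998--2029.

\bibitem{Cro} G. A. Croes. A method for solving traveling-salesman problems. \emph{Oper. Res.} 6 (1958), 791--812.

\bibitem{DN} R. W. R. Darling and J. R. Norris. Differential equation approximations for Markov chains. \emph{Probab. Surv.} 5 (2008), 37--79.

\bibitem{EM} C. Engels and B. Manthey. Average-case approximation ratio of the 2-opt algorithm for the TSP. \emph{Oper. Res. Lett.} 37 (2009), 83--84.

\bibitem{ERV1} M. Englert, H. R\"oglin and B. V\"ocking. Worst case and probabilistic analysis of the 2-Opt algorithm for the TSP. \emph{Algorithmica} 68 (2014), 190--264.

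\bibitem{ERV2} M. Englert, H. R\"oglin and B. V\"ocking. Smoothed analysis of the 2-Opt algorithm for the general TSP. \emph{ACM Trans. Algorithms} 13 (2016), article 10.

\bibitem{Har} T. E. Harris. A lower bound for the critical probability in a certain percolation process. \emph{Proc. Cambridge Philos. Soc.} 56 (1960), 13--20.

\bibitem{JM} D. S. Johnson and L. A. McGeoch. The traveling salesman problem: a case study in local optimization. In E. H. L. Aarts and J. K. Lenstra, editors, \emph{Local Search in Combinatorial Optimization}, 215--310. Wiley, 1997.

\bibitem{KM} W. Krauth and M. M\'ezard. The cavity method and the travelling-salesman problem. \emph{Europhys. Lett.} 8 (1989), 213--218.

\bibitem{LV} G. Lancia and P. Vidoni. Algorithmic strategies for finding the best TSP 2-OPT move in average sub-quadratic time. arXiv:2403.19878.

\bibitem{Lin} S. Lin. Computer solutions of the traveling salesman problem. \emph{Bell System Tech. J.} 44 (1965), 2245--2269.

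\bibitem{LK} S. Lin and B. W. Kernighan. An effective heuristic algorithm for the traveling-salesman problem. \emph{Oper. Res.} 21 (1973), 498--516.

\bibitem{MR} B. Manthey and J. van Rhijn. Counting locally optimal tours in the TSP. arXiv:2410.18650.

\bibitem{Was} J. W\"astlund. The mean field traveling salesman and related problems. \emph{Acta Math.} 204 (2010), 91--150.

\bibitem{Wor} N. C. Wormald. Differential equations for random processes and random graphs. \emph{Ann. Appl. Probab.} 5 (1995), 1217--1235.

\end{thebibliography}

\end{document}
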